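# Modular invariants of the orthogonal algebras at every level and large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gannon classified the modular invariants of $so(N)$ at levels $k\le3$. We classify them at every level $k\ge4$, for all but finitely many $N$. The only exceptional invariants are one at level 8, and one at level 4 when $4\mid N$. We also prove Gannon's conjecture that, for a fixed simple Lie algebra, the vacuum couples only to simple currents in all but finitely many modular invariants, and we classify the modular invariants of every simple Lie algebra at large level.

## 1. Introduction

Let $\mathfrak g$ be a simple Lie algebra, $P_+$ its set of level $k$ highest weights, $S,T$ the Kac–Peterson matrices, and $\mathcal J$ the group of simple currents. A *physical invariant* is a matrix $M$ of nonnegative integers, indexed by $P_+$, which commutes with $S$ and $T$ and has $M_{00}=1$. It is *standard* if it is a simple-current invariant times a conjugation (these are listed in §2), and *exceptional* otherwise. Standard invariants satisfy
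$$M_{\lambda0}\neq0\ \text{ or }\ M_{0\lambda}\ne0\quad\Longrightarrow\quad\lambda\in\mathcal J0.\tag{1}$$

### Previous results

Gannon [G1] classified the physical invariants of $so(N)$ for $k\le3$. He conjectured there that, for fixed $\mathfrak g$, all but finitely many physical invariants satisfy (1). The stronger expectation that all are standard at large level is stated in [G5].

All levels are known for $A_1$ [CIZ], $A_2$ [G2] and $A_1\oplus A_1$ [G3]. Permutation invariants were classified in [GRW], and simple-current invariants in [KS]. The invariants of $A_r$ satisfying (1) were classified in [G4]. An extension to other types was announced in [G1], but I know of no published version and do not use it. Verstegen [V] used triality to construct an exceptional invariant of $so(N)$ at level 8 for every $N\ge4$.

The strongest recent results are categorical. Building on Ocneanu and Schopieray [S], Gannon [G6] showed that above a level $O(\operatorname{rank}^{3+\epsilon})$ every connected étale algebra is a simple-current one. Edie-Michell and Gannon [EG] then classified the module categories of $sl_N$ at large level. These proofs use induction functors, so they apply only to invariants realised by module categories. Not every physical invariant is so realised [G6, §1].

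To my knowledge, no level $k\ge4$ had been settled for infinitely many orthogonal algebras, and the conjecture of [G1] was open in general.

### New results

**Theorem A.** *For each $k\ge4$ there is an effectively computable $N_0(k)$ such that, for $N\ge N_0(k)$, every physical invariant of $so(N)$ at level $k$ satisfies (1). All are standard, with exactly the following exceptions.*

1. *For $k=4$ and $4\mid N$ there is one exceptional invariant, $\frac12(M_{\mathcal J}+M_{\mathcal J}C)$. Here $M_{\mathcal J}$ is the extension by all simple currents and $C$ exchanges the half-spin nodes.*
2. *For $k=8$ there is one exceptional invariant, Verstegen's.*

Together with [G1], this shows that **level $k$ has exceptional invariants for infinitely many $so(N)$ exactly when $k\in\{2,4,8\}$**, and that (1) fails infinitely often only when $k=2$.

**Theorem B.** *Let $\mathfrak g$ be simple, with $n$ positive roots and dual Coxeter number $h^\vee$.*

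(a) *If $k+h^\vee\ge2^{16n+11}$, every physical invariant satisfies (1). In particular, the conjecture of [G1] is true.*

(b) *For $k$ above an effectively computable $k_0(\mathfrak g)$, every physical invariant is standard.*

The thresholds are far larger than those of [G6] for realisable invariants, and I do not treat the finitely many cases below them. The main new ingredient is Proposition 2, a Cauchy–Schwarz argument on the vacuum row.

## 2. Notation

In this section and in Proposition 2 we also allow $\mathfrak g=so(4)$. Long roots have squared length 2. Write $P,Q,P^\vee,Q^\vee$ for the weight, root, coweight and coroot lattices, and $W$ for the Weyl group. Put
$$\kappa=k+h^\vee,\qquad c(\lambda)=(\lambda,\lambda+2\rho),\qquad\theta_\lambda=e^{\pi ic(\lambda)/\kappa},\qquad d_\lambda=S_{\lambda0}/S_{00}.$$

The *walls* are the hyperplanes $(x,\alpha)\in\kappa\mathbb Z$, with $\alpha$ a root. The group $\mathcal J$ is the stabiliser of the fundamental alcove in $W\ltimes\kappa P^\vee$, acting on $\lambda+\rho$. The *class* of a weight is its image in $P/Q$.

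Let $F$ be the algebra of complex functions on $P_+$, with inner product $\langle a,b\rangle=\sum_xS_{0x}^2\,a(x)\overline{b(x)}$. The functions
$$\chi_\lambda(x)=S_{\lambda x}/S_{0x}=\mathrm{ch}_\lambda\big(e^{-2\pi i(x+\rho)/\kappa}\big)$$
form an orthonormal basis, and $|\chi_\lambda|\le d_\lambda$. Thus $F$ is the fusion algebra. It is a quotient of the complexified representation ring, graded by class: $F=\bigoplus_\gamma F_\gamma$. The *twist components* of $a\in F$ are obtained by grouping its terms $\chi_\lambda$ according to $\theta_\lambda$.

For $K\in\mathcal J$ we also write $K$ for $\chi_{K0}$. The value $K(x)$ depends only on the class of $x$, and this gives a perfect pairing of $\mathcal J$ with $P/Q$. Moreover
$$K\chi_\lambda=\chi_{K\lambda},\qquad\theta_{K\lambda}=\theta_K\theta_\lambda\overline{K(\lambda)}.\tag2$$

Matrices act on the right: $\chi_\lambda M=\sum_\nu M_{\lambda\nu}\chi_\nu$. If $MS=SM$, then
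$$(aM)(y)\,S_{0y}=\sum_xa(x)S_{0x}M_{xy}.\tag3$$
For a physical invariant, $\mu(x,y)=S_{0x}M_{xy}S_{0y}$ is therefore a probability measure, with
$$\langle aM,b\rangle=\int a(x)\overline{b(y)}\,d\mu.$$
In particular each level has only finitely many physical invariants.

**Standard invariants.** Let $\Gamma\subset(P/Q)\times\mathcal J$ be a subgroup of order $|\mathcal J|$ on which the nondegenerate quadratic form $(\gamma,K)\mapsto\theta_K\overline{K(\gamma)}$ is trivial. For $\lambda$ of class $\gamma$ put
$$\chi_\lambda M_\Gamma=\sum_{K:\,(\gamma,K)\in\Gamma}\chi_{K\lambda}.$$
These are the simple-current invariants of [KS]. They commute with $T$ by (2). Since $\Gamma=\Gamma^\perp$, Poisson summation shows that $M_\Gamma S$ and $SM_\Gamma$ both have $(\lambda,y)$ entry $S_{\lambda y}\sum_{(\gamma,K)\in\Gamma}K(y)$.

The standard invariants are the matrices $M_\Gamma C$, with $C$ an automorphism of the Dynkin diagram. This set is closed under transposition and under multiplication by such $C$. We write $M_{\mathcal J}$ for $M_{0\times\mathcal J}$.

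**Bounded weights.** "Bounded" means bounded independently of $\kappa$. Each assertion about bounded objects holds once $\kappa$ exceeds a constant computable from the bound. Only finitely many bounds occur in the proofs, so the thresholds are effective.

**Lemma 1.** *Fix $\mathfrak g$ and let $\kappa$ be large.*

(a) *If $d_\lambda$ is bounded, then $\lambda=K\lambda'$ for a unique $K\in\mathcal J$ and bounded $\lambda'$.*

(b) *If $c,c'$ are bounded real numbers and $e^{\pi i(c-c')/\kappa}$ is a root of unity of bounded order, then $c=c'$.*

*Proof.* In
$$d_\lambda=\prod_{\alpha>0}\frac{\sin(\pi(\lambda+\rho,\alpha)/\kappa)}{\sin(\pi(\rho,\alpha)/\kappa)}$$
every factor is at least a positive constant, so every factor is bounded above. Hence $\lambda+\rho$ is within bounded distance of a point of $\kappa P^\vee$. The difference is a regular weight $w(\lambda'+\rho)$, which gives $\lambda=K\lambda'$. Uniqueness holds because $K\ne1$ moves the large zeroth Dynkin label. Part (b) is immediate. ∎

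Note that $\theta_{K\lambda}/\theta_\lambda$ always has bounded order.

## 3. The vacuum row

For $x\in P$, let $e^x$ be the function $y\mapsto e^{2\pi i(x,y)/\kappa}$ on $P/\kappa Q^\vee$. Let $\Delta=\sum_w\det(w)e^{w\rho}$ be the Weyl denominator.

**Proposition 2.** *Let $\kappa\ge2^{16n+11}$, and let $\nu$ be a positive measure on the points of $P/\kappa Q^\vee$ where $\Delta\ne0$. Suppose the numbers $m_\lambda=\int\mathrm{ch}_\lambda\,d\nu$, for $\lambda\in P_+$, are nonnegative integers, that $m_0\le2$, and that $m_\lambda\ne0$ implies $c(\lambda)\in\kappa\mathbb Z$. Then $m_\lambda\ne0$ implies $\lambda\in\mathcal J0$.*

*Proof.* Put $L=2^{4n+2}$ and $H=2^{n+2}L$, so that $\kappa\ge8L^4$ and $\kappa\ge H^3$. Average $\nu$ over $W$ and define
$$m(x)=|W|\int e^x\Delta^{-1}\,d\nu\qquad(x\in P).$$
Then $m(\lambda+\rho)=m_\lambda$, and $m$ is alternating under $W\ltimes\kappa Q^\vee$. So $m$ vanishes on the walls and does not change sign within an alcove. It is supported on the $W\ltimes\kappa Q^\vee$-invariant set
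$$Z=\{x\in P:\ |x|^2-|\rho|^2\in\kappa\mathbb Z\}.$$

*Step 1. For $x\in P$ and a root $\alpha$, an interval of length $H$ contains at most two integers $t$ with $x+t\alpha\in Z$.*

Given three such integers, the cyclic sum
$$\sum(t_2-t_3)\,|x+t_1\alpha|^2=\pm|\alpha|^2(t_1-t_2)(t_2-t_3)(t_3-t_1)$$
would be a nonzero multiple of $\kappa$ of absolute value at most $H^3/2$.

*Step 2. Let $f=\sum f_xe^x$ be a Laurent polynomial whose exponents are at mutual distance at most $\sqrt2nH$. Then*
$$|W|\int|f|^2d\nu=m_0\|f\Delta\|^2,$$
*where $\|\cdot\|$ is the $\ell^2$ norm of the coefficients.*

The left side is $\sum_x(f\bar f\Delta)_x\,m(x)$. Every $x$ that occurs has $|x|^2\le(2nH)^2<\kappa$. If $m(x)\ne0$, then $x$ is regular and lies in $Z$, so $|x|=|\rho|$ and $x\in W\rho$. The sum is therefore $m_0\sum_w\det(w)(f\bar f\Delta)_{w\rho}=m_0\|f\Delta\|^2$.

Now fix $z=\lambda+\rho$ with $m(z)\ge1$.

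*Step 3. For each positive root $\alpha$ there is an integer $j_\alpha$ with $0<|j_\alpha|<L$ and $m(z+j_\alpha\alpha)<0$.*

Choose integers $t_\beta\in[1,H]$, one for each positive root, independently and uniformly. For $|j|<L$ and a nonempty set $I$ of positive roots, Step 1 shows that
$$z+j\alpha+\sum_{\beta\in I}t_\beta\beta\in Z$$
has probability at most $2/H$. There are fewer than $2L\cdot2^n=H/2$ pairs $(j,I)$, so some choice avoids all these events. With that choice put
$$\psi=\prod_{\beta>0}(1-e^{t_\beta\beta}),\qquad\phi=\sum_{|j|<L}\Big(1-\frac{|j|}L\Big)e^{j\alpha}.$$
By the denominator formula, $\psi/\Delta$ is a Laurent polynomial. Step 2 applies to it and to $\phi$. The choice of the $t_\beta$ and the Cauchy–Schwarz inequality give
$$\sum_{|j|<L}\Big(1-\frac{|j|}L\Big)m(z+j\alpha)=\sum_x(\phi\psi)_x\,m(z+x)=|W|\int e^z\phi\,\frac\psi\Delta\,d\nu\le m_0\|\phi\Delta\|\,\|\psi\|.$$
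Here $\|\psi\|\le2^n$ and $\|\phi\Delta\|\le2^{n-1}\|\phi\cdot(1-e^\alpha)\|=2^{n-1}\sqrt{2/L}$. So the right side is at most $1/\sqrt2<m(z)$, and some term on the left is negative.

*Step 4. There is $\xi\in P$ with $(\xi,\alpha^\vee)=-j_\alpha$ for all $\alpha>0$.*

Since $z$ and $z+j_\alpha\alpha$ lie in $Z$, and $2/|\alpha|^2$ is an integer,
$$2j_\alpha\big((z,\alpha^\vee)+j_\alpha\big)\in\kappa\mathbb Z.$$
If $\gamma^\vee=\alpha^\vee+\beta^\vee$ for positive roots $\alpha,\beta,\gamma$, it follows that $2j_\alpha j_\beta j_\gamma(j_\gamma-j_\alpha-j_\beta)\in\kappa\mathbb Z$. This integer has absolute value below $6L^4<\kappa$, so $j_\gamma=j_\alpha+j_\beta$. Define $\xi$ on the simple coroots and use induction on height.

Thus $\xi$ is regular. With $\omega=z-\xi$ we have $z+j_\alpha\alpha=\omega+s_\alpha\xi$.

*Step 5. $\omega\in\kappa P^\vee$.*

Let $\alpha^\perp$ bound the Weyl chamber containing $\xi$. The function $m$ has opposite signs at $\omega+\xi$ and $\omega+s_\alpha\xi$. So the segment between them crosses a wall, orthogonal to some positive root $\beta$.

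The reflection of $z$ in that wall is a point $z+t\beta\in Z$, with $t$ an integer and $0<|t|\le|j_\alpha(\alpha,\beta^\vee)|<3L$. Step 1, applied to $0,t,j_\beta$, forces $t=j_\beta$. The wall is therefore $\omega+\beta^\perp$.

The segment from $\xi$ to $s_\alpha\xi$ meets no root hyperplane other than $\alpha^\perp$. Hence $\beta=\alpha$ and $(\omega,\alpha)\in\kappa\mathbb Z$. These roots $\alpha$ form a basis of $Q$, which proves the claim.

*Step 6.* Let $e=|P/Q|\le2^n$. By Step 5, $|z|^2-|\xi|^2=(\omega,z+\xi)\in(\kappa/e)\mathbb Z$. Hence $|\xi|^2-|\rho|^2\in(\kappa/e)\mathbb Z$. But $|\rho|\le|\xi|\le L|\rho|\le nL$, and $n^2L^2<\kappa/e$. So $|\xi|=|\rho|$, and $\xi\in W\rho$. Thus $\lambda+\rho\in W\rho+\kappa P^\vee$, which means $\lambda\in\mathcal J0$. ∎

**Proof of Theorem B(a).** Let $\nu$ be the second marginal of $\mu$, placed at the points $y+\rho$. Then $m_\lambda=M_{0\lambda}$, and $MT=TM$ gives the condition on $c(\lambda)$. Apply Proposition 2 to $M$ and to its transpose. ∎

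## 4. Invariants satisfying (1)

Let $M$ satisfy (1). Put
$$\mathcal J_L=\{K:M_{K0,0}\ne0\},\qquad\mathcal J_R=\{K:M_{0,K0}\ne0\},$$
and let $\sigma_L,\sigma_R\in F$ be the sums of their elements.

The facts in this paragraph are standard; compare [G1, Lemma 3.1]. If $K\in\mathcal J_L$, then $\int K(x)\,d\mu\ge1$, so $K(x)=1$ on the support of $\mu$. The same holds on the right. Hence $\mathcal J_L,\mathcal J_R$ are groups, $1M=\sigma_R$, and $M$ is invariant under $\mathcal J_L\times\mathcal J_R$. Call a weight or class *left-neutral* if it pairs trivially with $\mathcal J_L$, and define *right-neutral* similarly. The $(\lambda,0)$ entry of $MS=SM$ gives
$$\sum_\nu M_{\lambda\nu}d_\nu=\sigma_L(\lambda)d_\lambda=\begin{cases}|\mathcal J_L|\,d_\lambda&\lambda\text{ left-neutral},\\0&\text{otherwise.}\end{cases}\tag4$$
In particular $|\mathcal J_L|=|\mathcal J_R|$.

Let $a$ be a combination of left-neutral $\chi_\lambda$, and $b$ a combination of right-neutral ones. Write
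$$a\sim b\quad\text{if}\quad a(x)=b(y)\text{ whenever }M_{xy}\ne0.$$
This relation respects sums and products.

**Lemma 3.**

(a) *If $a\sim b$, then $(af)M=b\cdot(fM)$ for all $f\in F$. In particular $aM=b\sigma_R$.*

(b) *If $a\sim b$, the corresponding twist components are related by $\sim$.*

(c) *Suppose $M_{\lambda\nu}\ne0$, and $\lambda,\nu$ have trivial stabilisers in $\mathcal J$. Then $\chi_\lambda\sim\chi_\nu$, and in particular $d_\lambda=d_\nu$.*

*Proof.* Part (a) follows from (3). By (4) and its transpose,
$$\int|a(x)-b(y)|^2d\mu=\langle\sigma_La,a\rangle+\langle\sigma_Rb,b\rangle-2\operatorname{Re}\langle aM,b\rangle.$$
Now $M$ preserves twists, and by (2) so do $\sigma_L,\sigma_R$ on neutral weights. So this expression is the sum of the corresponding nonnegative expressions for the twist components. This gives (b). In (c) the expression equals $2-2M_{\lambda\nu}\le0$, so it vanishes. ∎

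## 5. Proof of Theorem B(b)

By Theorem B(a), $M$ satisfies (1). Let $X$ be the monoid of dominant weights of left-neutral class.

For bounded $\lambda\in X$, equation (4) and Lemmas 1 and 3(c) give
$$\chi_\lambda\sim K_\lambda\chi_{\lambda^\circ},\qquad\lambda^\circ\text{ bounded},\qquad c(\lambda^\circ)=c(\lambda).$$
By Lemma 3(a), the weight $\lambda^\circ$ and the coset $K_\lambda\mathcal J_R$ are unique.

Apply Lemma 3(a) to $\chi_\lambda\chi_{\lambda'}$. It shows that $\tau\mapsto\tau^\circ$ maps the constituents of $\lambda\otimes\lambda'$ onto those of $\lambda^\circ\otimes\lambda'^\circ$, with $K_\tau\in K_\lambda K_{\lambda'}\mathcal J_R$. The Cartan product is the unique constituent with largest $c$. Hence
$$(\lambda+\lambda')^\circ=\lambda^\circ+\lambda'^\circ.$$

Let $e=|P/Q|$, and define a linear map $C$ by $C(e\Lambda_i)=(e\Lambda_i)^\circ$, where the $\Lambda_i$ are the fundamental weights. Additivity, applied to $e\lambda$, gives $\lambda^\circ=C\lambda$ for bounded $\lambda\in X$.

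Since $C$ preserves $c$ on the $e\Lambda_i$ and their pairwise sums (including doubles), it is an isometry fixing $\rho$. It maps the dominant chamber into itself, hence onto itself. So it sends each simple root $\alpha_i$ to $t\alpha_j$ for some $j$, with $t=|\alpha_i|/|\alpha_j|$. Pairing with $\rho$ gives $t^2=t$, so $t=1$. Thus $C$ is a diagram automorphism. Composing $M$ with its inverse, we may assume $\lambda^\circ=\lambda$.

The adjoint representation occurs in its own square, so $K_{\rm ad}\in\mathcal J_R$. If $\lambda,\lambda'$ have the same class, then $\lambda'$ occurs in some $\lambda\otimes\mathrm{ad}^{\otimes j}$. Therefore $\lambda\mapsto K_\lambda\mathcal J_R$ comes from a homomorphism from the left-neutral classes to $\mathcal J/\mathcal J_R$. Let $\Gamma\subset(P/Q)\times\mathcal J$ be the preimage of its graph. It has order $|\mathcal J|$, and the quadratic form is trivial on it because $MT=TM$.

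Finally, $X$ is finitely generated, and each left-neutral $\chi_\lambda$ is a class-homogeneous polynomial in the characters of the generators. So $\chi_\lambda\sim K\chi_\lambda$ whenever $\lambda$ has class $\gamma$ and $(\gamma,K)\in\Gamma$. By Lemma 3(a) and (4), $M=M_\Gamma$. ∎

## 6. Large rank: duality and the vacuum row

From now on $\mathfrak g=so(N)$, the level $k\ge4$ is fixed, and $N$ is large. Bounds depend only on $k$. Put $r=\lfloor N/2\rfloor$ and $s=\lfloor k/2\rfloor$. The number $\kappa=N+k-2$ is the same for $so(N)$ at level $k$ and for $so(k)$ at level $N$.

Write weights in orthonormal coordinates $(\lambda_1,\dots,\lambda_r)$. *Tensors* have integer coordinates and *spinors* have half-odd-integer ones. Let $J\in\mathcal J$ be the map $\lambda_1\mapsto k-\lambda_1$, combined with $\lambda_r\mapsto-\lambda_r$ if $N$ is even. Then $\theta_J=(-1)^k$, and $J(x)$ is $1$ on tensors and $-1$ on spinors.

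For odd $N$ we have $\mathcal J=\{1,J\}$. For even $N$ let $C$ be the map $\lambda_r\mapsto-\lambda_r$. The group $\Sigma=\langle\mathcal J,C\rangle$ is then generated by $C$, $J$ and the *reversal*
$$\lambda\mapsto(k/2-\lambda_r,\dots,k/2-\lambda_1).$$
For even $r$ the reversal lies in $\mathcal J\cong\mathbb Z_2^2$. For odd $r$ we have $\mathcal J\cong\mathbb Z_4$.

For $x\in P_+$ let $l_i=x_i+N/2-i$. Let $g_x\in SO(N)$ have eigenvalues $e^{\pm2\pi il_i/\kappa}$, together with $1$ if $N$ is odd. Define $e_j\in F$ by $\det(1+tg_x)=\sum_je_j(x)t^j$.

The irreducible characters $o_a$ of $O(m)$ are indexed by *$O(m)$-diagrams*: partitions $a$ whose transpose $a'$ satisfies $a_1'+a_2'\le m$. Tensoring with $\det$ replaces $a_1'$ by $m-a_1'$. If $H_j,E_j$ are the characters of the symmetric and exterior powers, then [W, Ch. VII; KT]
$$o_a=\det\big(H_{a_i-i+j}-H_{a_i-i-j}\big)=\det\big(E_{a'_i-i+j}+\mathbf 1_{j>1}E_{a'_i-i-j+2}\big).$$

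We need the following form of level-rank duality (compare [MNRS, V]).

**Lemma 4.** *For $x\in P_+$ put $\eta=e^{2\pi il_1}$. There is $h_x\in O(k)$ with*
$$\det(1+tg_x)\det(1-th_x)=(1-t^2)\big(1-\eta(-t)^\kappa\big).\tag5$$

(a) *We have $\det h_x=J(x)$. If $x$ is a tensor, then $h_x$ is conjugate to $e^{2\pi iy/\kappa}$ for a weight $y$ of $so(k)$ on no wall. For $x=0$ one can take $y=\rho$.*

(b) *For an $O(k)$-diagram $a$, define $[a]\in F$ by $[a](x)=o_a(h_x)$. If $a_1+a_2\le N$, then $[a](x)=o_{a'}(g_x)$. Thus $[a]=\chi_\lambda$ for a tensor $\lambda\in P_+$, except that $[a]=\chi_\lambda+\chi_{C\lambda}$ when $a_1=N/2$. Moreover*
$$\theta_\lambda=(-1)^{|a|}e^{-\pi ic(a)/\kappa},\qquad c(a)=\sum_ia_i(a_i+k-2i).\tag6$$

*Proof.* The numbers $e^{\pm2\pi il_i/\kappa}$ are $\kappa$-th roots of $\eta$. Since $x+\rho$ is on no wall, the nonreal eigenvalues of $g_x$ are simple and the real ones have multiplicity at most two. So $\det(1+tg_x)$ divides the right side of (5). The quotient is real of degree $k$, has constant term 1, and has all its roots on the unit circle. This gives $h_x$.

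(a) Comparing leading coefficients gives $\det h_x=(-1)^N\eta=J(x)$.

Let $x$ be a tensor, and write the paired eigenvalues of $h_x\in SO(k)$ as $e^{\pm2\pi iy_i/\kappa}$. Each is nonreal or repeated, so by (5) it is a $\kappa$-th root of $(-1)^k$. Hence all $y_i\in\mathbb Z+k/2$. By (5), $h_x$ obeys the same multiplicity bounds as $g_x$, so $y$ is on no wall.

The eigenvalues of $g_0$ are $1$ and $e^{2\pi il/\kappa}$ for $l=1-N/2,\dots,N/2-1$. So those of $h_0$ are $1$ and $e^{2\pi il/\kappa}$ for $l=1-k/2,\dots,k/2-1$, as claimed.

(b) By (5), $E_j(g_x)=H_j(h_x)-H_{j-2}(h_x)$ for $j<\kappa$. The largest index in the second determinant for $o_{a'}(g_x)$ is $a_1+a_1'-1$. This is less than $\kappa$: if $a_1=N$ then $a$ is one row, if $a_1'=k$ then $a$ is one column, and otherwise the index is at most $N+k-3$.

After substitution, column $j$ equals column $j$ of the first determinant for $o_a(h_x)$, minus column $j-2$ when $j>2$. So the determinants agree.

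Finally, a box of $a'$ with content $u$ contributes $N-1+2u$ to $c(\lambda)$ and $k-1-2u$ to $c(a)$. So $c(\lambda)+c(a)=|a|\kappa$. ∎

We record three consequences.

* The map $a\mapsto[a]$ respects tensor products. Also $[\det]=J$ and $[j]=e_j$ for $j\le N$.
* Distinct bounded diagrams $a$ give distinct weights, with quantum dimension tending to $\dim a$. The stabiliser of $[a]$ in $\mathcal J$ is $\{1,J\}$ if $a$ has exactly $k/2$ rows, and is trivial otherwise. For bounded diagrams of even size, equal twists mean equal $c(a)$.
* For every tensor $\lambda$, either $\lambda$ or $J\lambda$ occurs in some $[b]$ with $b$ *reduced*, meaning that $b$ has at most $s$ rows and $b_1\le N/2$. Such a $b$ is a level $N$ weight of $so(k)$, with quantum dimension between $d_\lambda/2$ and $2d_\lambda$.

**Lemma 5.** *If $k$ is even, every spinor $\lambda$ has $d_\lambda^2\gg\kappa$.*

*Proof.* Let $n$ be the number of positive roots of $so(k)$. Every tensor $x$ has $d_x=O(\kappa^n)$. There are $\gg\kappa^s$ reduced diagrams at distance $\gg\kappa$ from all walls, and they give distinct weights with $d_x\gg\kappa^n$. Hence, for every tensor $x$,
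$$S_{0x}^2=d_x^2\Big/\sum_yd_y^2=O(\kappa^{-s}).$$

A tensor is determined, up to boundedly many choices, by the lengths of its first $s$ columns. If $Jx\ne x$, there are two possibilities. Either $x_1\ne s$, and then column $s$ has length at most 1. Or $x_r\ne0$, and then column 1 has length $r$. So only $O(\kappa^{s-1})$ tensors are not fixed by $J$.

For a spinor $\lambda$ we have $\chi_\lambda(Jx)=-\chi_\lambda(x)$, so $\chi_\lambda$ vanishes at the fixed points of $J$. Therefore
$$\tfrac12\le\Big\langle\tfrac{1+J}2\chi_\lambda,\chi_\lambda\Big\rangle=\sum_{x\text{ tensor}}S_{0x}^2|\chi_\lambda(x)|^2\le d_\lambda^2\cdot O(\kappa^{-1}).\qquad∎$$

**Proposition 6.** *For large $N$, every physical invariant of $so(N)$ at level $k$ satisfies (1).*

*Proof.* Let $\nu$ be the second marginal of $\mu$, so that $\int\chi_\lambda\,d\nu=M_{0\lambda}$. We build a measure for $so(k)$ at level $N$. For each tensor $x$ take $y$ from Lemma 4(a). Spread the mass $2\nu(x)$ equally over $y$, $y+\kappa\varepsilon_1$ and, if $k$ is even, their images under $y_s\mapsto-y_s$.

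For this measure $m_b=0$ when $b$ is a spinor. For a tensor weight $b$ with $b_s\ge0$,
$$m_b=\begin{cases}\int[b]\,d\nu&k\text{ even and }b_s>0,\\ \int(1+J)[b]\,d\nu&\text{otherwise.}\end{cases}$$
In the first case we used that $J[b]=[b]$ and that $o_b$ splits into two characters of $SO(k)$. These correspond to $\pm b_s$ and have equal integrals.

By Lemma 4(b) the $m_b$ are nonnegative integers, and $m_0\le2$. By (6), $m_b\ne0$ implies $c(b)\in\kappa\mathbb Z$. So Proposition 2 applies.

If $\lambda$ is a tensor with $M_{0\lambda}\ne0$, its reduced diagram $b$ is therefore a simple current of $so(k)$. Thus $b=0$, or $k$ and $N$ are even and $b=(N/2,\dots,N/2)$. In both cases $\lambda\in\mathcal J0$, and so $M_{0\lambda}=1$.

Next, $(MS)_{0,J0}=(SM)_{0,J0}\ge0$ gives
$$\sum_{\lambda\text{ spinor}}M_{0\lambda}d_\lambda\le\sum_{\lambda\text{ tensor}}M_{0\lambda}d_\lambda\le4.$$
For even $k$, Lemma 5 now excludes spinors. For odd $k$, the only tensor simple currents are $1$ and $J$, and $\theta_J=-1$, so the middle sum is 1. A spinor in the vacuum row then has $d_\lambda=1$. By [F], outside $E_8$ at level 2, this implies $\lambda\in\mathcal J0$.

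The same argument applies to the transpose. ∎

## 7. Large rank: the classification

If $\mathcal J_L$ is trivial, then $M$ is a permutation matrix [G1, Lemma 3.1]. By [GRW], for $B_r$ and $D_r$ at level $k\ge3$, every such invariant is a product of conjugations and simple-current permutation invariants. It is therefore standard. **From now on $|\mathcal J_L|>1$.**

### 7.1 The adjoint row

**Lemma 7.** *Let $a$ be a bounded $O(k)$-diagram, and let $\chi_\nu$ occur in $[a]M$. Then one of the following holds.*

* *$\chi_\nu\in\mathcal J[b]$ for a bounded reduced $b$ with $c(b)=c(a)$.*
* *$N$ is odd, $k$ is even, and $c(a)=c(b')$ for a spinor weight $b'$ of $so(k)$.*

*Proof.* By (4), $d_\nu$ is bounded. If $k$ is even, $\nu$ is a tensor by Lemma 5. If $k$ is odd, then $J\notin\mathcal J_L$, so $N$ is even, and the simple currents outside $\{1,J\}$ exchange tensors and spinors. So in both cases $\nu\in\mathcal J\lambda$, with $\lambda$ occurring in $[b]$ for a reduced $b$.

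Lemma 1 for $so(k)$ gives $b=K'b'$ with $b'$ a bounded weight. By (6) and Lemma 1(b), $c(b')=c(a)$. If $K'=1$ we are done. Otherwise $b_1\le N/2$ forces $k$ to be even and $K'0=(N/2,\dots,N/2)$.

If $N$ is odd, $b'$ is then a spinor. If $N$ is even, $b$ is the complement of a bounded diagram in the $s\times r$ rectangle. The reversal of $\lambda$ or of $C\lambda$ is then a bounded diagram with at most $s$ columns. So $\chi_\nu\in\mathcal J[b'']$ with $b''$ bounded and reduced, and $c(b'')=c(a)$ as before. ∎

The adjoint representation of $so(N)$ is $[2]$, and $c(2)=2k$. We list the weights of $so(k)$ with this value of $c$.

A reduced diagram $b\ne(2)$ with $b_1\ge2$ has $c(b)>2k$. A column has $c(1^j)=j(k-j)$, and for $j\le s$ this equals $2k$ only when $(k,j)=(8,4)$ or $(9,3)$.

For even $k$, a spinor weight is $(\frac12,\dots,\frac12)+u$ for a partition $u$, up to the sign of the last coordinate. It has
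$$c=\frac{k(k-1)}8+\sum_iu_i(u_i+k+1-2i).\tag7$$
The sum is $0$, $k$, $2k-2$, or at least $2k$. Since $k$ is even, $c\ne2k$.

The case $k=9$ is excluded by Lemma 3(c), as the two diagrams have dimensions 44 and 84. So either $k=8$ and $[2]M$ is supported on $\mathcal J[1^4]$, or
$$[2]\sim K[2]\quad\text{for some }K\in\mathcal J.\tag8$$
The first alternative is treated in §8. **For the rest of §7 assume (8).**

### 7.2 The characteristic polynomial

Let $\mathcal E=\{a\in F_0:a\sim a\}$. By Lemma 3 it is a subalgebra closed under taking twist components. Let $B_0$ and $B_1$ be the spans of the monomials $e_{j_1}\cdots e_{j_m}$ with $\sum j_i$ even and odd, respectively.

**Lemma 8.** *If $M_{xy}\ne0$, then $g_y$ has the same eigenvalues as $g_x$ or $-g_x$. In particular $B_0\subset\mathcal E$.*

*Proof.* We have
$$[2]^2=[4]+[3,1]+[2,2]+[2]+[1,1]+1.$$
By Lemma 3(a), $K[2]\sigma_R$ is a summand of $K^2[2]^2\sigma_R$. The only constituent of $[2]^2$ in $\mathcal J[2]$ is $[2]$ itself. So $K\in\mathcal J_R$ and $[2]\in\mathcal E$.

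The six constituents have the distinct values $c=4k+8,\ 4k,\ 4k-4,\ 2k,\ 2k-4,\ 0$. So $[1,1]\in\mathcal E$. The components with largest $c$ in $[i,j][2]$ and $[i,j][1,1]$ are $[i+2,j]$ and $[i+1,j+1]$. By induction, $\mathcal E$ contains $[a]$ for all bounded $a$ of even size with at most two rows.

Hence $e_ie_j=[i][j]\in\mathcal E$ for $0\le i,j\le k$ with $i+j$ even. So if $M_{xy}\ne0$, there is a sign $\epsilon$ with $e_j(y)=\epsilon^je_j(x)$ for $j\le k$.

Reading (5) modulo $t^{k+1}$ gives $\det(1-th_y)=\det(1-\epsilon th_x)$. Reading it modulo $t^\kappa$ then gives $e_j(y)=\epsilon^je_j(x)$ for all $j$, since $N<\kappa$. ∎

If $N$ is odd, then $\mathcal J_L=\mathcal J_R=\mathcal J$, and $B_0=F_0$ because $e_j=e_{N-j}$. So $M=M_{\mathcal J}$.

### 7.3 Even $N$

Let $N=2r$. By Lemma 8, $M_{xy}\ne0$ implies $y\in\Sigma x$.

Put $V=e_1$. Let $S_\pm$ be the half-spin characters, and $F_\pm$ the graded pieces containing them. Let $\delta\in\{0,1\}$ be the parity of $r$. Put $u_\pm=(1,\dots,1,\pm1)$ and
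$$p=\chi_{u_+}-\chi_{u_-}=S_+^2-S_-^2,\qquad|p(x)|=\prod_i|2\sin(2\pi l_i/\kappa)|.$$
If $p(x)=0$, then $l_r=0$ or $l_1=\kappa/2$, so $Cx\in\{x,Jx\}$.

The algebra $F$ is generated by the $e_j$ and $S_\pm$, and $(S_+\pm S_-)^2\in B_0+B_1$. Hence
$$F_0=B_0+B_\delta\,p,\qquad F_\pm=B_0S_\pm+B_1S_\mp.\tag9$$
In particular $B_0$ is the $C$-invariant part of $F_0$.

For $k=4$ put $\Omega=\Sigma u_+=\{u_+,Ju_+,u_-,Ju_-\}$. Here $\kappa=2r+2$, so $\Omega$ is exactly the set of tensors with $p\ne0$. On $\Omega$ we have $V=\sum_{l=1}^r2\cos(2\pi l/\kappa)=0$.

**Lemma 9.** *Let $N$ be even. Let $D$ commute with $T$, and suppose $(Vf)D=0$ for all $f\in F$. Then row $x$ of $D$ vanishes, unless $k=4$ and $x\in\Omega$.*

*Proof.* It suffices to show that $\chi_x$ is a twist component of some $V\chi_\nu$. This property is invariant under $C$ and $J$, so we may assume $\kappa/2\ge l_1>\dots>l_r\ge0$.

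The set $I=(l_1+\mathbb Z)\cap(0,\kappa/2)$ has more than $r$ elements, unless $k=4$ and $x$ is a tensor, when it has $r$. So outside the excluded case, some $l_i\in I$ is adjacent to a point of $I$ that is not among the $l_j$. Move $l_i$ to that point, and call the result $\nu+\rho=(l_j')$.

Then $V\chi_\nu$ is the sum of the $\chi_{\nu\pm\varepsilon_j}$ with $\nu\pm\varepsilon_j\in P_+$. Their twists are $\theta_\nu e^{\pi i(1\pm2l_j')/\kappa}$. Since $0<l_i'<\kappa/2$, the twist of $x$ occurs only once. ∎

**Step 1.** *After replacing $M$ by $MC$ if necessary, $V^2F_0\subset\mathcal E$.*

By (9) it is enough to prove $V^\delta p\in\mathcal E$, or directly that $V^2B_\delta p\subset\mathcal E$. There are three cases.

* *$J\notin\mathcal J_L$.* Then $r$ is even and one half-spin character $S_\pm$ is left-neutral. Its weight has trivial stabiliser and couples within its $\Sigma$-orbit. After the replacement, Lemma 3(c) gives $S_\pm\sim KS_\pm$. Squaring gives $S_\pm^2\in\mathcal E$. Since $S_+^2+S_-^2\in B_0$, we get $p\in\mathcal E$.
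* *$J\in\mathcal J_L$ and $k>4$.* The weight $w=u_++\delta\varepsilon_1$ has class 0 and trivial stabiliser, and $\chi_w-\chi_{Cw}=V^\delta p$. Since $\chi_w+\chi_{Cw}\in B_0$, row $w$ is supported on $\mathcal J_Rw\cup\mathcal J_RCw$. After the replacement $M_{ww}\ne0$. So $\chi_w\in\mathcal E$, and hence $V^\delta p\in\mathcal E$.
* *$J\in\mathcal J_L$ and $k=4$.* Then $M$ couples only tensors, and $Vp$ vanishes on all tensors. So $V^2B_\delta p\subset\mathcal E$.

**Step 2.** *There is a simple-current invariant $M_\Gamma$ with $(Vf)(M-M_\Gamma)=0$ for all $f\in F$.*

If $\mathcal J_L=\mathcal J$, take $\Gamma=0\times\mathcal J$.

Otherwise there is one nonzero left-neutral class $\gamma$. Let $a\in\{V,S_+,S_-\}$ have class $\gamma$. Then $a\sim Ka$ for some $K$: for $S_\pm$ this was shown in Step 1, and for $V$ it follows from Lemma 3(c). Take
$$\Gamma=(0\times\mathcal J_R)\cup(\gamma\times K\mathcal J_R).$$
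This is a subgroup of order 4. The quadratic form is trivial on it because $MT=TM$.

We claim $V^4f\sim KV^4f$ for all $f\in F_\gamma$. If $a=V$, write $V^4f=V\cdot V^2(Vf)$ and use Step 1.

If $a=S_\pm$, then $e_2S_\pm\sim Ke_2S_\pm$. The product $e_2S_\pm$ has three constituents, whose values of $c$ exceed that of $S_\pm$ by $0$, $N$ and $2N-2$. Their twists are thus distinct. The first two sum to $VS_\mp$, so Lemma 3(b) gives $VS_\mp\sim KVS_\mp$. By (9), $V^4F_\pm\subset B_0S_\pm+B_0VS_\mp$, which proves the claim.

By Lemma 3(a) and (4), $M$ and $M_\Gamma$ agree on $V^4F$. Since $F$ is the algebra of all functions on a finite set, $V^4F=VF$.

**Step 3.** For $k>4$, Lemma 9 gives $M=M_\Gamma$. For $k=4$, it shows that $M$ and $M_\Gamma$ agree outside $\Omega\times\Omega$, since both preserve $\Sigma$-orbits.

Let $k=4$ and $J\notin\mathcal J_L$. Then $p$, $\chi_{u_+}+\chi_{u_-}$ and $J$ all lie in $\mathcal E$. So $\chi_x\in\mathcal E$ for $x\in\Omega$, and again $M=M_\Gamma$.

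Let $k=4$ and $J\in\mathcal J_L$. As only tensors are coupled, $J\in\mathcal J_R$ too. The simple current $(2,\dots,2)$ has twist $(-1)^r$, so $\mathcal J_L=\mathcal J$ requires $r$ even. Thus $\Omega$ is always left- and right-neutral.

On $\Omega\times\Omega$, the matrix $M$ is constant on the blocks determined by the two pairs $\{u_\pm,Ju_\pm\}$. By (4) and its transpose, the block values form a $2\times2$ nonnegative integer matrix with row and column sums $|\mathcal J_L|/2$.

Two such matrices are multiples of permutation matrices. They are realised by $M_\Gamma$ and $M_\Gamma C$. These two invariants agree outside $\Omega\times\Omega$, because $Cy\in\{y,Jy\}$ for tensors $y\notin\Omega$.

The only other possibility is the all-ones matrix. It requires $\mathcal J_L=\mathcal J$, and gives $M=\frac12(M_{\mathcal J}+M_{\mathcal J}C)$.

Conversely, let $r$ be even. Then $\mathcal Ju_\pm=\{u_\pm,Ju_\pm\}$, so $M_{\mathcal J}$ and $M_{\mathcal J}C$ differ only where one has entry 2 and the other 0. Their average is thus a physical invariant. It is exceptional because row $u_+$ meets two $\mathcal J$-orbits. (For $N=4$ this is the level $(4,4)$ exceptional of $A_1\oplus A_1$ listed in [G3].)

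This proves Theorem A for $k\ne8$.

## 8. Level 8

Verstegen [V] constructed an exceptional invariant of $so(N)$ at level 8 for every $N\ge4$. It remains to prove uniqueness for large $N$.

Let $M$ be exceptional. Then so is its transpose. By §7, $|\mathcal J_L|>1$ and $[2]M$ is supported on $\mathcal J[1^4]$.

**The groups $\mathcal J_L$ and $\mathcal J_R$.** By triality, $[1^4](0)=2[2](0)$. By (4), the coefficients of $[2]M$ therefore sum to $|\mathcal J_R|/2$. This row is $\mathcal J_R$-invariant, so $\mathcal J_R$ contains the stabiliser $\{1,J\}$ of $[1^4]$. Likewise $J\in\mathcal J_L$.

Suppose $\mathcal J_L\ne\mathcal J$. Then $N$ is even and $V=[1]$ is left-neutral. The only reduced diagram with $c=7$ is $(1)$, so $V\sim KV$ by Lemmas 7 and 3(c). Since $V^2=1+[1,1]+[2]$, no element of $\mathcal J[1^4]$ can occur in $[2]M$. This is a contradiction. Hence $\mathcal J_L=\mathcal J_R=\mathcal J$, and
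$$[2]M=\tfrac12[1^4]\,\sigma_R.\tag{10}$$
By (3), only the values of functions on tensors now matter, and we restrict all functions to tensors.

**Triality invariants lie in $\mathcal E$.** Let $v_1=V,v_2,v_3$ be the three 8-dimensional characters of $Spin(8)$, evaluated at a lift of $h_x$, and put $f=[1,1]$. The expressions below do not depend on the lift or on the order of $v_2,v_3$. We have
$$[2]=v_1^2-1-f,\qquad[1^3]=v_2v_3-v_1,\qquad[1^4]=v_2^2+v_3^2-2-2f.\tag{11}$$

The only reduced diagram with $c=12$ is $(1,1)$, and by (7) spinors have odd $c$. So $f\in\mathcal E$ by Lemmas 7 and 3(c). Now
$$f^2=1+f+A+[2,1,1]+[2,2],\qquad A=[2]+[1^4],$$
and these five terms have $c=0,12,16,24,28$. So $A$ and $[2,1,1]$ lie in $\mathcal E$. Hence so do
$$\sum_iv_i^2=A+3+3f,\qquad v_1v_2v_3=[2,1,1]+A+2f+1.$$

Expressing $o_{(4)}=H_4-H_2$ in exterior powers gives
$$[4]=v_1^4-(3f+2)v_1^2+f^2+3f+2+2v_1v_2v_3-\sum_iv_i^2.\tag{12}$$
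The component of $A^2$ with largest $c$ is $[4]+[2,2,2,2]$, the sum of the three triality images of $[4]$. So $\sum_iv_i^4\in\mathcal E$. Thus, for every exceptional $M$,
$$R:=\mathbb C\Big[f,\ \sum v_i^2,\ \sum v_i^4,\ v_1v_2v_3\Big]\subset\mathcal E.$$

The function $v_1^2$ satisfies a monic cubic over $R$. So by (11) and (12),
$$R[v_1^2]=R+R\cdot[2]+R\cdot[4].$$
This ring contains $v_2^2+v_3^2$ and $v_2^2v_3^2$. By (11), it contains every monomial of even total degree in the exterior-power characters of $h_x$. By (5), it contains $B_0$.

**Uniqueness.** Let $M'$ be another exceptional invariant, and put $D=M-M'$. Then $1D=0$, and $[2]D=0$ by (10). The set $\{a:aD=0\}$ is an $R$-module by Lemma 3(a), and it is closed under taking twist components. Since $[4]$ is a twist component of $A\cdot[2]$, we get $[4]D=0$. Hence $B_0D=0$.

For odd $N$ we have $B_0=F_0$, so $D=0$.

Let $N$ be even. Then $B_0$ is the $C$-invariant part of $F_0$, so the same argument applied to the transposes gives $D_{x,Cy}=-D_{xy}$.

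Suppose $D_{xy}\ne0$. As $D$ is $\mathcal J$-invariant, $Cy\notin\mathcal Jy$. So $p(y)\ne0$, and $g_y$ has no eigenvalue $\pm1$. By (5), $h_y$ has $1,1,-1,-1$ among its eigenvalues. Hence $v_2+v_3$ and $v_2-v_3$ both vanish at $y$.

By (10) and (11),
$$V^2M=V^2M'=\tfrac12(v_2^2+v_3^2)\,\sigma_R,$$
and this vanishes at $y$. Since $V$ is real, (3) shows that $V(x)=0$ whenever $M_{xy}$ or $M'_{xy}$ is nonzero.

So $D_{xy}\ne0$ implies $V(x)=0$. By (3), $(Va)D=0$ for all $a\in F$, and Lemma 9 gives $D=0$. This completes the proof of Theorem A. ∎
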